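\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{Sharp bounds and an oscillation theorem for the mesonic quasinormal modes of the Sakai-Sugimoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We classify the quasinormal modes of scalar and transverse vector mesons in the high temperature Sakai-Sugimoto model, for every overtone and every real momentum. We prove that all of them obey $\pi/4<|\arg(\omega^2-k^2)|<\pi/3$ and that neither constant can be improved. Up to reflection there is exactly one mode for each number of complex nodes, so the frequencies are simple and never collide. At zero momentum each frequency is the unique root of an exact quantization condition built from the eigenvalues of a self-adjoint problem. The main tool is a contour through the black hole singularity, on which the modes become the vibrations of a string of complex density. For longitudinal vector mesons we prove the lower bound and show that a purely damped mode exists at every nonzero momentum.
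\end{abstract}

\maketitle

\section{Introduction}

In gauge/gravity duality \cite{Malda} quarks are described by probe branes \cite{Karch}. At high temperature the probes end on a black hole, and the stable mesons give way to quasinormal modes \cite{Hoyos}. In the Sakai-Sugimoto model \cite{SS} this happens in the chirally symmetric phase, where the D8 branes run straight into the horizon \cite{ASY}.

Evans and Threlfall \cite{ET} computed the first five scalar and vector frequencies of this phase by shooting. They followed three of them to finite momentum and located the diffusion pole at small momentum. The first six vector modes were also computed in \cite{PPZ}. Such calculations cannot say whether modes have been missed, whether overdamped modes appear, or whether levels collide as the momentum grows.

Much has since been learnt about black brane spectra. The monodromy method gives the high overtones \cite{MN,NS}, with corrections that probe the singularity \cite{HZ}. The large momentum limit was found in \cite{FL,FUY}. Exact quantization conditions can be written with instanton sums \cite{AGH} or resummed WKB periods, and the two were recently combined to follow modes of the $AdS_5$ black brane over all momenta \cite{AARS}. At finite overtone and momentum, however, the roots are still located numerically (see also \cite{DGMW}). The general statement known about their position is stability, $\Im\omega<0$ \cite{HH}. We know of no proof of sharp bounds, or of a complete labelling, for a black brane that is not solvable in closed form.

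Here we give both for the D8 brane. We will show that every scalar or transverse vector mode with real momentum $k$ has $\Re\omega\neq0$, and that those with $\Re\omega>0$ satisfy
\begin{equation}\label{main}
-\frac{\pi}{3}<\arg\left(\omega^2-k^2\right)<-\frac{\pi}{4}.
\end{equation}
The others are their reflections $-\bar\omega$. We will also show that these modes form a sequence of simple frequencies $\omega_N(k)$, $N=1,2,\dots$, analytic for all real $k$, where $N-1$ counts the zeros of the wavefunction in a fixed complex wedge. The left limit in (\ref{main}) is approached as $N\to\infty$ for each $k$, and the right limit as $k\to\infty$ for each $N$. At $k=0$ the frequency $\omega_N$ is fixed uniquely by the exact condition (\ref{bethe}) below.

Several of our tools are borrowed. Our contour is a finite frequency version of the path used in the monodromy method, and of the bouncing geodesic of \cite{FHKS}. Integrating the wave equation along complex paths to exclude zeros goes back to Hille \cite{Hille}, and complex zeros of anharmonic eigenfunctions were studied in \cite{EGS}. Relations between rotated spectral determinants come from the ODE/IM correspondence \cite{DDT}, which was applied to other quasinormal problems in \cite{FG}. At $k=0$ our equation is of the type met in \cite{LVZ,BLR}. Finally, the forms of the two limiting laws (\ref{highN}) and (\ref{highk}) are familiar from \cite{NS,FL,FUY}. We prove them because they are needed to count the modes and to show that (\ref{main}) is sharp.

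\section{The Geometry}

We use the units of \cite{ET}, in which $T=3/4\pi$. The dilaton factor is $e^{-\Phi_D}\propto x^{-3/4}$ and the metric induced on the D8 brane is proportional to
\begin{equation}
x^{\frac32}\left(-f\,dt^2+d\vec x^{\,2}\right)+x^{-\frac32}\left(\frac{dx^2}{f}+x^2d\Omega_4^2\right),
\end{equation}
with $f=1-x^{-3}$. In Schwarzschild time the equations of \cite{ET} read
\begin{equation}\label{master}
\left(x^nf\phi'\right)'+x^{n-3}\left(\frac{\omega^2}{f}-k^2\right)\phi=0,
\end{equation}
where $n=\frac52$ for the transverse vector and $n=\frac{11}2$ for the scalar. A quasinormal mode is a normalizable solution equal to $(x-1)^{-i\omega/3}$ times a function analytic at $x=1$.

Put $x^{3/2}=\coth\xi$, so that the boundary is at $\xi=0$ and the horizon at $\xi=+\infty$. Let $u=\phi$ for the vector and $u=\phi\coth\xi$ for the scalar. With $s=\omega^2-k^2$, equation (\ref{master}) becomes $u_{\xi\xi}=Uu$, where
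\begin{equation}\label{U}
U=\frac{p(p-1)}{\sinh^2\xi}-\frac49\left(s\coth^{\frac43}\xi+k^2\tanh^{\frac23}\xi\right).
\end{equation}
The vector has $p=1$ and the scalar $p=2$. We allow any real $p\ge1$. This includes the $S^4$ harmonics of both fields, which add $\frac49\ell(\ell+1+2)$ to $p(p-1)$ at level $\ell$. We will use the constants
\begin{equation}
q=e^{i\pi/3},\qquad L=\tfrac{2\pi}{3},\qquad \nu=3p-\tfrac32 .
\end{equation}

The function $U$ is analytic for $\Re\xi>0$ and has period $i\pi$. The variable $w=e^{-2\xi}$ maps the wedge $|\arg x|<\pi/3$ onto the unit disc, with the horizon at the centre. The normalizable solution $u_0\sim\xi^p$ is entire in $s$ and $k^2$. It is a quasinormal mode when
\begin{equation}\label{ingoing}
u_0=e^{2i\omega\xi/3}g(w),
\end{equation}
with $g$ analytic in the disc.

\section{A contour through the singularity}

Consider the segment $\xi=i\theta$, $0<\theta<\pi$, which is the edge of the wedge. It leaves the boundary, meets the singularity $x=0$ at $\theta=\pi/2$, and returns to the boundary. With $z=|\tan\theta|$ the wave equation on it is
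\begin{equation}\label{string}
u''=\begin{cases}(V+qW)\,u,&0<\theta<\pi/2,\\ (V+\bar qW)\,u,&\pi/2<\theta<\pi,\end{cases}
\end{equation}
\begin{equation}
V=\frac{p(p-1)}{\sin^2\theta},\qquad W=\frac49\left(k^2z^{\frac23}-s\,z^{-\frac43}\right).
\end{equation}
The singularity of $U$ at $i\pi/2$ is integrable, so $u$ and $u'$ are continuous there. We call (\ref{string}) the string equation.

Let $v_\pm\sim\theta^p$ solve $v''=(V+q^{\pm1}W)v$ on $(0,\pi/2]$, so that $u_0(\pm i\theta)=e^{\pm i\pi p/2}v_\pm(\theta)$. Write $A_\pm$ and $B_\pm$ for the values of $v_\pm$ and $v'_\pm$ at $\pi/2$, and set
\begin{equation}
D(s)=A_+B_-+A_-B_+ .
\end{equation}
This entire function is real for real $s$. It vanishes exactly when the string has an eigenfunction, meaning a solution that is $O(\sin^p\theta)$ at both ends.

The shifted function $u_1(\xi)=u_0(\xi-i\pi)$ also solves the wave equation. Evaluating at $i\pi/2$ gives
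\begin{equation}\label{wr}
u_0\partial_\xi u_1-u_1\partial_\xi u_0=iD.
\end{equation}
A quasinormal mode has $u_1=e^{L\omega}u_0$ by (\ref{ingoing}). Every quasinormal frequency therefore gives a zero of $D$.

For the converse take $\Re\omega\ne0$. The ingoing solution $\psi_\omega$, normalized by $g(0)=1$, and $\psi_{-\omega}$ then form a basis with Wronskian $-4i\omega/3$. Write $u_0=c(-\omega)\psi_\omega+c(\omega)\psi_{-\omega}$, so that the modes are the zeros of $c$. Then
\begin{equation}\label{shift}
u_1-e^{L\omega}u_0=-2\sinh(L\omega)\,c(\omega)\,\psi_{-\omega},
\end{equation}
and (\ref{wr}) gives
\begin{equation}\label{Dcc}
D=\tfrac83\,\omega\sinh(L\omega)\,c(\omega)\,c(-\omega).
\end{equation}
Up to a constant this is the inverse of the two-sided Wightman function \cite{FL2,DIKZ}.

If $c(\omega)=0$ with $\Im\omega>0$, the mode decays along the real $\xi$ axis and $\int(|u_\xi|^2+U|u|^2)\,d\xi=0$. The imaginary part forces $\Im s=0$, which is impossible. Hence the zeros of $D$ with $\Im s<0$ are precisely the modes with $\Re\omega>0>\Im\omega$, with the same multiplicities.

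We will need a bound on $|s|$ at a zero of $D$. Multiply (\ref{string}) by $\bar u$, integrate and take the real part:
\begin{multline}
\int_0^\pi\left(|u'|^2+V|u|^2+\tfrac29k^2z^{\frac23}|u|^2\right)d\theta\\
\le\tfrac49|s|\int_0^\pi z^{-\frac43}|u|^2d\theta .
\end{multline}
Expanding $\int|u'-\frac12u\cot\theta|^2\ge0$ gives the Hardy inequality $\int|u'|^2\ge\frac14\int|u|^2/\sin^2\theta$. It follows that
\begin{equation}
|s|\ge\min_{z>0}\left[\tfrac14\nu^2\left(z^{\frac43}+z^{-\frac23}\right)+\tfrac12k^2z^2\right].
\end{equation}
Dropping either the last term or the first, and using $\nu\ge\frac32$, we obtain
\begin{equation}\label{modulus}
\tfrac49|s|>1.88\,p(p-1),\quad |s|\ge s_0\equiv\max\left(1,\,0.95\sqrt{|k|}\right).
\end{equation}

\section{Quasinormal modes from flavour branes}

Since $D$ is real on the real axis it is enough to study zeros $s=|s|e^{-i\alpha}$ with $0\le\alpha\le\pi$. The momentum is an arbitrary real number unless we say otherwise.

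\subsection{Scalar and transverse mesons - lower bound}

Suppose $\alpha\le\pi/4$, and choose the root $\omega$ with $-\pi/8\le\arg\omega\le0$. By (\ref{Dcc}) it is a quasinormal frequency. For real $\omega$ this uses $c(-\omega)=\overline{c(\omega)}$. The mode decays exponentially along the ray $\xi=re^{3\pi i/8}$, so
\begin{equation}\label{ray}
\int_0^\infty\left(|u_r|^2+e^{3\pi i/4}U|u|^2\right)dr=0 .
\end{equation}
We will contradict this by showing that $\Im(e^{3\pi i/4}U)<0$ on the whole ray.

Write $\xi=a+ib$, so $a=\kappa b$ with $\kappa=\tan\frac\pi8=\sqrt2-1$. The angle $\eta=\arg\tanh\xi$ obeys $\tan\eta=\sin2b/\sinh2a$, and
\begin{equation}\label{eta}
-\pi/8<\eta<3\pi/8 .
\end{equation}
The upper limit follows from $\tan\eta<b/a$. The lower one is clear for $2b\le\pi$. For $2b=\pi+y$ with $y>0$, convexity gives
\begin{equation*}
\kappa\sinh\left(\kappa(\pi+y)\right)>0.70+0.33y>\min(y,1)\ge\sin y,
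\end{equation*}
which says that $\tan\eta>-\kappa$.

By (\ref{eta}), $e^{3\pi i/4}\tanh^{2/3}\xi$ has argument in $(2\pi/3,\pi)$. Likewise $e^{3\pi i/4}s\coth^{4/3}\xi$ has argument
\begin{equation}
\beta=\tfrac{3\pi}4-\alpha-\tfrac43\eta\in\left(0,\tfrac{11\pi}{12}\right).
\end{equation}
The last two terms of (\ref{U}) therefore have the required sign, and the $s$ term has it strictly.

For the first term we use $\tan\arg\sinh\xi=\tan b/\tanh a$. If $b\le7\pi/8$ this places $\arg\sinh\xi$ in $[3\pi/8,7\pi/8]$, and so $\Im(e^{3\pi i/4}/\sinh^2\xi)\le0$.

If $b>7\pi/8$ then $\sinh a>1.4$. This gives $|\sinh\xi|^2>1.96$, $|\coth\xi|^{4/3}>0.75$ and $|\eta|<0.21$, and the last of these gives $\sin\beta>0.48$. With (\ref{modulus}) we find
\begin{equation*}
\Im\left(e^{3\pi i/4}U\right)<p(p-1)\left(\tfrac1{1.96}-1.88\times0.75\times0.48\right)\le0 .
\end{equation*}
This contradicts (\ref{ray}), so $\alpha>\pi/4$.

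\subsection{Scalar and transverse mesons - upper bound}

Now let $\pi/4<\alpha\le\pi$. Since $W$ is a positive multiple of $k^2z^2-s$, its argument $\chi(\theta)$ lies in $[0,\pi-\alpha]$ and is non-increasing on $(0,\pi/2)$. We prove the following statement, which will be used twice.

\emph{(Z) Let $0\le\theta_*<\pi/2$, and suppose that $\chi\le2\pi/3$ on $(\theta_*,\pi/2)$. Then no nonzero solution of (\ref{string}) is normalizable at $\pi$ and vanishes at $\theta_*$.} For $\theta_*=0$, vanishing means being normalizable.

Suppose $u$ is such a solution. Fold the string by setting $u_+(\theta)=u(\theta)$ and $u_-(\theta)=u(\pi-\theta)$ for $\theta\le\pi/2$. The quantities $P_\pm=\bar u_\pm u_\pm'$ obey
\begin{equation}\label{P}
P_\pm'=|u_\pm'|^2+\left(V+q^{\pm1}W\right)|u_\pm|^2 .
\end{equation}
They satisfy $P_+(\theta_*)=P_-(0)=0$, and $P_++P_-=0$ at $\pi/2$.

Because $-\pi/3\le\arg(\bar qW)\le5\pi/12$, integrating (\ref{P}) gives
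\begin{equation}\label{Pminus}
P_-\ne0,\qquad-\tfrac\pi3<\arg P_-<\tfrac{5\pi}{12}
\end{equation}
on $(0,\pi/2]$. Thus $P_+(\pi/2)$ lies outside the closed convex cone $C$ of numbers with argument in $[0,2\pi/3]$, including zero. We also have $\Im P_+\ge0$, since $\pi/3\le\arg(qW)\le\pi$ beyond $\theta_*$.

Choose $\theta_0\in[0,\pi/2]$ so that $\chi>\pi/3$ before $\theta_0$ and $\chi\le\pi/3$ after it. Beyond $\max(\theta_0,\theta_*)$ we have $P_+'\in C$. If $P_+$ were in $C$ anywhere on this final interval it would remain in $C$ up to $\pi/2$, which we have excluded. As $P_+(\theta_*)=0$, it follows that $\theta_0>\theta_*$. It also follows that $\Re P_+<0\le\Im P_+$ on $[\theta_0,\pi/2]$.

On this interval $m_\pm=u_\pm'/u_\pm=P_\pm/|u_\pm|^2$ are finite, with $\Re m_+<0<\Re m_-$ and $\Im m_+\ge0$. Let $Y=\Im(m_++m_-)$. Since $\Im(\bar qW)>0$ before $\theta_0$, we have $Y(\theta_0)>0$. The Riccati equations $m_\pm'=V+q^{\pm1}W-m_\pm^2$, together with $q+\bar q=1$, give
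\begin{align}
Y'+2Y\,\Re m_-&=\Im W+2\,\Im m_+\,\Re(m_--m_+)\nonumber\\
&\ge0 .
\end{align}
Hence $Y(\pi/2)>0$. But $m_++m_-=0$ at $\pi/2$, and this contradiction proves (Z).

If $\alpha\ge\pi/3$ then $\chi\le2\pi/3$ everywhere, and (Z) with $\theta_*=0$ shows that $D\neq0$. This completes the proof of (\ref{main}). In particular $D$ has no real zeros, so there are no real or purely imaginary frequencies.

Writing $\omega=\omega_R-i\gamma$ with $\omega_R>0$, the bound is
\begin{equation}\label{real}
\tfrac{2}{\sqrt3}\,\omega_R\gamma<\omega_R^2-\gamma^2-k^2<2\,\omega_R\gamma .
\end{equation}
Every mode thus has $\omega_R>|k|$ and $\gamma/\omega_R<1/\sqrt3\approx0.577$. The ten scalar and vector frequencies tabulated in \cite{ET} have ratios between $0.559$ and $0.576$.

\subsection{Counting nodes}

A quasinormal mode has no zeros on the string. On $[\pi/2,\pi)$ this follows from (\ref{Pminus}). Suppose then that $u(\theta_*)=0$ with $0<\theta_*<\pi/2$. By (\ref{P}),
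\begin{equation*}
\int_0^{\theta_*}\Im(qW)\,|u|^2d\theta=0 .
\end{equation*}
If $\chi(\theta_*)>2\pi/3$, then $\pi<\arg(qW)<13\pi/12$ on the whole range and the integral is negative. So $\chi(\theta_*)\le2\pi/3$, which contradicts (Z).

It follows that $g(w)/(1-w)^p$ is continuous on the closed disc and nonzero on its edge. We define the overtone number $N$ by saying that $g$ has $N-1$ zeros in the disc. These are the zeros of the wavefunction in $|\arg x|<\pi/3$ away from the horizon. By the argument principle $N$ is locally constant on the set of modes $(\omega,k)$.

As $\theta$ runs from $0$ to $\pi$, the point $w$ circles the disc once clockwise and $\arg(1-w)$ falls by $\pi$. Following $\log[g/(1-w)^p]$ along the string therefore gives
\begin{equation}\label{Phi}
\Phi\equiv L\omega+\log A_+-\log A_-=-i\pi(2N-2+p).
\end{equation}
Here $\log A_\pm$ is obtained by continuing $\log(v_\pm/\sin^p\theta)$ from the value zero at $\theta=0$.

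\subsection{High overtones}

Let $A(E,K)$ and $B(E,K)$ be the values of $v$ and $v'$ at $\pi/2$ for the solution $v\sim\theta^p$ of
\begin{equation}\label{half}
v''=\left[V+\tfrac49\left(Kz^{\frac23}-Ez^{-\frac43}\right)\right]v .
\end{equation}
Thus $A_\pm=A(q^{\pm1}s,q^{\pm1}k^2)$, and similarly for $B_\pm$.

The variable $\sigma=\frac23\int_0^\theta z^{-2/3}d\theta$ runs from $0$ to $L$. The function $h=z^{-1/3}v$ obeys $-h_{\sigma\sigma}+Qh=Eh$, with
\begin{equation}
Q=(1+z^2)\left[\tfrac14\left(\nu^2-\tfrac14\right)z^{-\frac23}-z^{\frac43}\right]+Kz^2 .
\end{equation}
Near $\sigma=0$ we have $Q=(\nu^2-\frac14)\sigma^{-2}+O(1)$. For small $r=L-\sigma$ we have $Q=(j^2-\frac14)r^{-2}+O(r^{-6/5})$, where $j=\frac3{10}$.

We can now use the standard comparison with Bessel functions \cite{Olver}. Put $\lambda=\sqrt E$ with $0\le\arg\lambda\le\pi/2$. Up to positive constants, $h$ is approximated by $\lambda^{-\nu}\sqrt\sigma J_\nu(\lambda\sigma)$. The solutions with $(v,v')=(0,-1)$ and $(1,0)$ at $\pi/2$ are approximated by $\lambda^{\mp j}\sqrt rJ_{\pm j}(\lambda r)$. Iterating the Volterra equations bounds the errors at $\sigma=L/2$, relative to the exponential envelopes, by a constant times
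\begin{equation*}
\frac1{|\lambda|}\int_0^{L/2}\min(1,|\lambda|r)^{1-2j}\,r^{-\frac65}dr=O\left(|\lambda|^{-\frac45}\right).
\end{equation*}
Taking Wronskians at $L/2$ gives, uniformly for bounded $K$,
\begin{align}
A&=C_1(-i\lambda)^{-\nu-j}e^{-iL\lambda}\left[1+\rho e^{-i\pi j}+O(|\lambda|^{-\frac45})\right],\nonumber\\
B&=C_2(-i\lambda)^{-\nu+j}e^{-iL\lambda}\left[1+\rho e^{i\pi j}+O(|\lambda|^{-\frac45})\right].\label{AB}
\end{align}
Here $C_1,C_2>0$ and $\rho=e^{2iL\lambda-i\pi\nu}$. The half plane $\Im E<0$ follows by complex conjugation.

Take the circle $|\lambda|=R_M\equiv\frac32(M+\frac\nu2)$, with $M$ a large integer. On it $\rho$ lies within $o(1)$ of the interval $[0,1]$. Hence $A\ne0$ and $|\arg(B/A)|\le\pi j+o(1)<\pi/2$. Equation (\ref{AB}) also shows that $A$ winds $M$ times as $E$ goes round $|E|=R_M^2$.

Now write $D=A_+A_-(B_+/A_++B_-/A_-)$. The last factor has positive real part on $|s|=R_M^2$. So $D$ has no zeros on this circle and $2M$ zeros inside it. Exactly $M$ modes with $\Re\omega>0$ therefore lie inside, counted with multiplicity. This holds for all large $M$, uniformly for bounded $k$.

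For the one mode between the circles $R_{M-1}$ and $R_M$, put $\lambda=\sqrt{qs}$. By (\ref{main}) the $\rho$ terms in $A_-$ and $B_-$ are exponentially small, and $D=0$ becomes
\begin{equation*}
\cos\tfrac\pi5+\rho\cos\tfrac\pi{10}=O(M^{-4/5}).
\end{equation*}
That is, $\rho=-1/(2\cos\pi j)+O(M^{-4/5})$, and so
\begin{multline}\label{highN}
\omega=\tfrac32e^{-i\pi/6}\left[M+\frac{\nu-1}2+\frac{i}{2\pi}\log\left(2\cos\frac{3\pi}{10}\right)\right]\\
+O(M^{-4/5}).
\end{multline}
The constant $\pi/3$ in (\ref{main}) is therefore optimal at every $k$. For the fifth vector mode at rest the leading terms give $6.839-3.904i$, against $6.8264-3.9217i$ in \cite{ET}.

\subsection{The spectrum at rest}

For $K=0$, (\ref{half}) is a self-adjoint problem. Let $0<E_1<E_2<\dots$ be the eigenvalues of
\begin{equation}\label{SL}
-v''+\frac{p(p-1)}{\sin^2\theta}\,v=\frac49E\cot^{\frac43}\!\theta\;v,
\end{equation}
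with $v\sim\theta^p$ and $v(\pi/2)=0$. By (\ref{AB}) the function $A(E,0)$ has order $\frac12$, so it equals $A(0,0)\prod_\ell(1-E/E_\ell)$.

For $E\notin[0,\infty)$ the solution $v$ has no zeros in $(0,\pi/2]$. The logarithm used in (\ref{Phi}) is thus analytic in this cut plane and real for $E<0$. With principal logarithms, (\ref{Phi}) becomes
\begin{multline}\label{bethe}
\frac{2\pi}3\,\omega+\sum_{\ell\ge1}\left[\log\left(1-\frac{q\omega^2}{E_\ell}\right)-\log\left(1-\frac{\bar q\omega^2}{E_\ell}\right)\right]\\
=-i\pi(2N-2+p).
\end{multline}

The left side $\Phi(\omega)$ is one-to-one in the sector $-\pi/6<\arg\omega<0$, which contains all the modes with $\Re\omega>0$. Indeed
\begin{equation}
\omega\frac{d\Phi}{d\omega}=L\omega-2\sqrt3\,i\sum_\ell\frac1{\omega^2/E_\ell+E_\ell/\omega^2-1}.
\end{equation}
Each denominator has real part at least $2\cos(2\arg\omega)-1>0$, so $\Im(\omega\,d\Phi/d\omega)<0$. The sector is convex in the variable $\log\omega$. Integrating along a straight segment then shows that $\Phi$ never repeats a value.

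Hence there is at most one mode for each $N$. It is simple, because the left side of (\ref{shift}) at $\xi=i\pi/2$ is $e^{-i\pi p/2}A_-(1-e^{\Phi+i\pi p})$, whose zeros are simple.

To see that every $N$ occurs, evaluate $\Phi$ on the mode (\ref{highN}). Between this mode and the negative $E$ axis we have $|\rho|<0.9$, so we may take logarithms in (\ref{AB}):
\begin{equation*}
\Phi=-2iL\lambda+\tfrac{2\pi i}3(\nu+j)+\log\left(1+\rho e^{-i\pi j}\right)+o(1).
\end{equation*}
Here $2L\,\Re\lambda=\pi(2M-1+\nu)+o(1)$, and the logarithm has imaginary part $\pi j+o(1)$. This gives $\Im\Phi=-\pi(2M-2+p)+o(1)$, so $N=M$ for all large $M$.

Only finitely many modes are left over. For large $M$, then, the $M$ modes inside $|s|=R_M^2$ carry distinct labels $N\le M$, and so they carry all of them. We conclude that for every $N\ge1$ equation (\ref{bethe}) has exactly one root in the sector. These roots and their reflections are the whole spectrum at rest.

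\subsection{Vector mesons - longitudinal}

Let $\mathcal E=kA_t+\omega A_1$ be the longitudinal electric field \cite{ET,KS}, with $k$ along $x_1$. In the gauge $A_x=0$ put $\Psi=\frac2{3k}x^{5/2}\partial_xA_t$. The Maxwell equations become
\begin{equation}\label{long}
\mathcal E_\xi=\left(s+k^2\tanh^2\xi\right)\Psi,\qquad\Psi_\xi=-\tfrac49\coth^{\frac43}\xi\;\mathcal E .
\end{equation}
The normalizable solution has $\mathcal E=0$ and $\Psi=1$ at $\xi=0$. For $k=0$ and $\omega\neq0$ this is the transverse problem, so the classification above applies.

The lower bound holds at all $k$. Suppose a mode has $\Re\omega>0$ and $|\arg s|\le\pi/4$. On the ray $\xi=re^{3\pi i/8}$,
\begin{multline}
e^{-i\pi/8}\partial_r(\mathcal E\bar\Psi)=e^{i\pi/4}\left(s+k^2\tanh^2\xi\right)|\Psi|^2\\
+\tfrac49\,i\,e^{4i\eta/3}|\coth\xi|^{\frac43}|\mathcal E|^2 .
\end{multline}
By (\ref{eta}) the right side has positive imaginary part. But $\mathcal E\bar\Psi$ vanishes at both ends of the ray, so no such mode exists.

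The upper bound fails in this channel because of the diffusion pole. We now show that a purely damped mode exists for every $k\ne0$. The field $\tilde{\mathcal E}=\mathcal E+k^2\Psi\tanh\xi$ obeys $\tilde{\mathcal E}_\xi=\omega^2\Psi+k^2\Psi_\xi\tanh\xi$. The system for $(\tilde{\mathcal E},\Psi)$ has integrable coefficients at $i\pi/2$, so both fields are continuous there.

For real $\omega^2$ the normalizable solution is real on the real axis. Its Wronskian $\mathcal E_0\Psi_1-\mathcal E_1\Psi_0$ with its shift by $-i\pi$ is then $2iH$, where $H=\Im(\tilde{\mathcal E}\bar\Psi)$ at $i\pi/2$. Integrating along the string gives
\begin{align}
H&=\int_0^{\frac\pi2}\!\left[\omega^2|\Psi|^2+2k^2z\,\Re(\bar\Psi\Psi')-\tfrac98z^{\frac43}|\Psi'|^2\right]d\theta\nonumber\\
&\le\int_0^{\frac\pi2}\!\left[\left(\omega^2+k^4z^{\frac23}\right)|\Psi|^2-\tfrac18z^{\frac43}|\Psi'|^2\right]d\theta .
\end{align}
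The weight $z^{2/3}$ is integrable. On $[\pi/4,\pi/2]$ we also have $\sup|\Psi|^2\le\varepsilon\int|\Psi'|^2+C_\varepsilon\int|\Psi|^2$ for any $\varepsilon>0$. So $H<0$ for large negative $\omega^2$.

For $\omega^2\le0$, (\ref{long}) shows that $\Psi$ and $-\mathcal E$ increase along the real axis. At $\omega=0$ they behave near the horizon as $\Psi\sim b_0\xi$ and $\mathcal E\to-\frac94b_0$, with $b_0>0$. Evaluating the Wronskian there gives $H=\frac98\pi b_0^2>0$.

Thus $H=0$ at some $\omega^2=-\gamma^2$ with $\gamma>0$. The normalizable solution is then an eigenfunction of the horizon monodromy, and so has the form $e^{\pm2\gamma\xi/3}g(w)$. Since it increases, the upper sign holds, and it is a quasinormal mode with $\omega=-i\gamma$.

\section{Finite spatial momentum}

We return to the scalar and transverse modes. Fix $k_0$ and take $M$ large. For $|k|\le k_0$ no zero of $D$ meets the circle $|s|=R_M^2$ or the real axis. The $M$ modes inside move continuously with $k$, and their labels $N$ are locally constant. The total multiplicity carried by each label is therefore independent of $k$, and we have shown that it is one at $k=0$.

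Since $M$ and $k_0$ can be as large as we like, there is exactly one mode $\omega_N(k)$ for each $N$ and each real $k$, and it is simple. By the implicit function theorem it is analytic in $k$. Levels never collide, and (\ref{highN}) holds with $M=N$.

We can follow each branch to $k\to+\infty$. Set
\begin{equation}
\xi=k^{-\frac34}e^{3\pi i/8}\zeta,\qquad s=k^{\frac12}e^{-i\pi/4}\epsilon .
\end{equation}
At fixed $\zeta$ the wave equation tends to
\begin{equation}\label{osc}
-u_{\zeta\zeta}+\left[\frac{p(p-1)}{\zeta^2}+\frac49\zeta^{\frac23}\right]u=\frac49\,\epsilon\,\zeta^{-\frac43}u .
\end{equation}
This is a radial sextic oscillator in the variable $\zeta^{1/3}$. Let $0<\epsilon_1<\epsilon_2<\dots$ be its eigenvalues, with $u\sim\zeta^p$ at the origin. The $N$th eigenfunction has $N-1$ positive zeros and decays for $|\arg\zeta|<3\pi/8$.

Let $\epsilon$ range over a small disc about $\epsilon_N$, on which $|\arg\epsilon|<\pi/12$. The string starts along $\arg\zeta=\pi/8$. Fix $r_0$ with $r_0^2\ge2|\epsilon|$. For $\theta\ge k^{-3/4}r_0$ the coefficient in (\ref{string}) has non-negative real part, on both halves. So $|u_1|^2$ is convex there, and decreases to zero at $\theta=\pi$.

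Normalize $u_1$ to one at $|\zeta|=r_0$. It is then bounded by one beyond that point. Any limit along a sequence $k\to\infty$ is a bounded solution of (\ref{osc}), and hence is the decaying one. The rescaled Wronskian of $u_0$ and $u_1$ therefore converges, locally uniformly in $\epsilon$, to a function that vanishes only at the eigenvalues. By Hurwitz's theorem there is a mode with $\epsilon\to\epsilon_N$.

It remains to count the nodes of this mode. Write $U=-\frac49k^2(1+\delta)\tanh^{2/3}\xi$. For a large enough constant $r_1$ and all large $k$, we have $|\delta|<\frac12$ at distances at least $r_1k^{-3/4}$ from $i\pi\mathbb Z$. In that region $\Re U<0$.

A ray $\xi_0+re^{i\pi/4}$ that starts at distance at least $2r_1k^{-3/4}$ from $i\pi\mathbb Z$ stays in this region, and the mode decays along it. A zero at $\xi_0$ would give $\int(|u_r|^2+iU|u|^2)\,dr=0$, whose imaginary part cannot vanish. All nodes therefore lie, modulo $i\pi$, in the half disc $|\zeta|<2r_1$, $-7\pi/8\le\arg\zeta\le\pi/8$.

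In this sector the limiting eigenfunction has only its real zeros. To see this, let $P=\bar uu_r$ on the ray $\zeta=re^{i\varphi}$. Then $P(0)=0$ and
\begin{multline*}
P_r=|u_r|^2+p(p-1)r^{-2}|u|^2\\
+\tfrac49\left(e^{8i\varphi/3}r^{\frac23}-\epsilon_Ne^{2i\varphi/3}r^{-\frac43}\right)|u|^2 .
\end{multline*}
For $0<|\varphi|<3\pi/8$, $\Im P$ vanishes at both ends and its derivative changes sign once, so it has no zero in between. For $-3\pi/4\le\varphi\le-3\pi/8$, $\Im P$ is strictly increasing. For $-7\pi/8\le\varphi\le-3\pi/4$, $\Re P$ is strictly increasing. In each case $u\neq0$ for $r>0$.

Taking $r_1$ larger than the real zeros and applying Hurwitz's theorem again, the mode has exactly $N-1$ nodes. It is therefore $\omega_N(k)$, and
\begin{equation}\label{highk}
\omega_N(k)=k+\tfrac12e^{-i\pi/4}\,\epsilon_N\,k^{-\frac12}\left(1+o(1)\right).
\end{equation}
Every branch becomes long lived, and the constant $\pi/4$ in (\ref{main}) is optimal.

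Finally, $\gamma=|\Im s|/2\omega_R$, so (\ref{main}) and (\ref{modulus}) give an explicit gap for all $N$ and $k$:
\begin{equation}
-\Im\omega_N(k)>\frac{s_0}{\sqrt{8(k^2+s_0)}} .
\end{equation}
At large $k$ this falls as $k^{-1/2}$, the same power as in (\ref{highk}).

\section{Conclusion}

We have classified the scalar and transverse vector quasinormal modes of the high temperature Sakai-Sugimoto model. The key step was to trade the ingoing condition for an eigenvalue problem on a contour through the singularity. At every real momentum there is one simple mode for each number of complex nodes, together with its reflection, and there are no others. The phase of $\omega^2-k^2$ is confined to a window of width $\pi/12$, whose two edges are the high overtone and the high momentum limits. At rest the frequencies are the unique roots of (\ref{bethe}).

Some questions remain. Evans and Threlfall saw the lowest modes become heavier and narrower as $k$ grows. We have established this for every overtone in the limit $k\to\infty$, but we have not proved that the change is monotonic. For longitudinal modes at $k\ne0$ we have the lower bound and the existence of a purely damped mode, but not a full classification. We have not treated the auxiliary Klein-Gordon field of \cite{ET}, which does not describe a meson.

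\begin{thebibliography}{99}
\bibitem{Malda} J.~Maldacena, hep-th/9711200; E.~Witten, hep-th/9803131.
\bibitem{Karch} A.~Karch and E.~Katz, hep-th/0205236.
\bibitem{Hoyos} C.~Hoyos, K.~Landsteiner and S.~Montero, hep-th/0612169.
\bibitem{SS} T.~Sakai and S.~Sugimoto, hep-th/0412141.
\bibitem{ASY} O.~Aharony, J.~Sonnenschein and S.~Yankielowicz, hep-th/0604161.
\bibitem{ET} N.~Evans and E.~Threlfall, arXiv:0802.0775.
\bibitem{PPZ} A.~Paredes, K.~Peeters and M.~Zamaklar, arXiv:0803.0759.
\bibitem{MN} L.~Motl and A.~Neitzke, hep-th/0301173.
\bibitem{NS} J.~Nat\'ario and R.~Schiappa, hep-th/0411267.
\bibitem{HZ} S.~A.~Hartnoll and A.~Zhiboedov, arXiv:2609.07514.
\bibitem{FL} G.~Festuccia and H.~Liu, arXiv:0811.1033.
\bibitem{FUY} J.~F.~Fuini, C.~F.~Uhlemann and L.~G.~Yaffe, arXiv:1610.03491.
\bibitem{AGH} G.~Aminov, A.~Grassi and Y.~Hatsuda, arXiv:2006.06111.
\bibitem{AARS} I.~Aniceto, P.~Arnaudo, A.~Ratcliffe and M.~Spali\'nski, arXiv:2606.12529.
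\bibitem{DGMW} M.~Dodelson, O.~Gupta, M.~Mezei and D.~Wang, arXiv:2606.22679.
\bibitem{HH} G.~T.~Horowitz and V.~E.~Hubeny, hep-th/9909056.
\bibitem{FHKS} L.~Fidkowski, V.~Hubeny, M.~Kleban and S.~Shenker, hep-th/0306170.
\bibitem{Hille} E.~Hille, \emph{Ordinary Differential Equations in the Complex Domain} (Wiley, 1976).
\bibitem{EGS} A.~Eremenko, A.~Gabrielov and B.~Shapiro, Ann.\ Inst.\ Fourier {\bf 58}, 603 (2008).
\bibitem{DDT} P.~Dorey, C.~Dunning and R.~Tateo, hep-th/0703066.
\bibitem{FG} D.~Fioravanti and D.~Gregori, arXiv:2112.11434.
\bibitem{LVZ} S.~L.~Lukyanov, E.~S.~Vitchev and A.~B.~Zamolodchikov, hep-th/0312168.
\bibitem{BLR} V.~V.~Bazhanov, S.~L.~Lukyanov and B.~A.~Runov, arXiv:1711.09021.
\bibitem{FL2} G.~Festuccia and H.~Liu, hep-th/0506202.
\bibitem{DIKZ} M.~Dodelson, C.~Iossa, R.~Karlsson and A.~Zhiboedov, arXiv:2304.12339.
\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974).
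\bibitem{KS} P.~K.~Kovtun and A.~O.~Starinets, hep-th/0506184.
\end{thebibliography}

\end{document}
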